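\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Inoue surfaces and their fundamental group]{Inoue surfaces with $K^2=7$, $p_g=0$: characterization by the fundamental group and rationality of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf ABSTRACT.}
Bauer and Catanese proved that a smooth projective surface with the homotopy type of an Inoue surface is an Inoue surface. We show that, among minimal surfaces with $p_g=0$, the fundamental group $\Pi$ is enough. We also show that their moduli space is rational, by determining it explicitly.

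More generally, a minimal surface of general type whose fundamental group surjects onto $\Pi$, even only after pro-$2$ completion, has $K^2\geq 7$, with equality exactly for Inoue surfaces. For $p_g=0$ there is precisely one further family whose fundamental group surjects onto $\Pi$. It has $K^2=8$.

\section*{Introduction}

Minimal complex surfaces of general type with $p_g=0$ fall into finitely many deformation types, and one would like to know how far the fundamental group separates them. For $K^2=7$ the first examples are due to Inoue \cite{In}. The term {\em Inoue surface} will always refer to these. Their fundamental group, which we denote by $\Pi$, is an extension
$$1\ra \ZZ^4\times\pi_5\ra\Pi\ra(\ZZ/2)^5\ra 1,$$
where $\pi_5$ is the surface group of genus $5$.

Bauer and Catanese \cite[Theorem 0.1]{BC} proved that a smooth projective surface homotopy equivalent to an Inoue surface is an Inoue surface. They also proved that Inoue surfaces form a connected component $\mathfrak M$ of the Gieseker moduli space which is irreducible, normal and unirational of dimension $4$, and that $\Pi^{ab}\cong\ZZ/4\oplus(\ZZ/2)^4$. Homotopy equivalence can be weakened to their condition (SAME HOMOLOGY). This still prescribes the homology of the $(\ZZ/2)^5$-covering and its map to group homology, and hence the class of its image in a product of three curves.

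Later characterizations of Inoue surfaces, by Chen \cite{Ch1} and by Chen and Shin \cite{CS}, assume $p_g=0$, $K^2=7$ and the existence of suitable involutions. We know of no improvement of the topological characterization. Our first result removes the homological hypothesis and replaces unirationality by rationality.

\begin{theo}\label{main}\
\begin{enumerate}
\item Let $S$ be a minimal compact complex surface with $\pi_1(S)\cong\Pi$. If $p_g(S)=0$, or if $K_S^2\leq 10$, then $S$ is an Inoue surface. It suffices that $\pi_1(S)$ and $\Pi$ have isomorphic pro-$2$ completions.
\item The component $\mathfrak M$ is isomorphic to an affine open subset of $\CC^2\times\{uv=w^2\}$. In particular it is rational. Its singular locus is an irreducible surface.
\end{enumerate}
\end{theo}

Some numerical condition is unavoidable in (1), see Remark \ref{compare}. We do not claim that the number $10$ is optimal.

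Part (1) is deduced from a sharp inequality, in which neither $p_g$ nor $q$ is prescribed and only some quotients of the fundamental group are used.

\begin{defin}
A finitely generated group $\pi$ {\bf $2$-dominates} $\Pi$ if every finite $2$-group which is a quotient of $\Pi$ is also a quotient of $\pi$.
\end{defin}

\begin{theo}\label{dominate}
Let $S$ be a minimal surface of general type.
\begin{enumerate}
\item If $\pi_1(S)$ $2$-dominates $\Pi$, then $K_S^2\geq 7$. Equality holds if and only if $S$ is an Inoue surface.
\item Assume $p_g(S)=0$. Then $\pi_1(S)$ surjects onto $\Pi$ if and only if either $S$ is an Inoue surface, or $K^2_S=8$ and $S$ is isogenous to a product with group $D_4\times\ZZ/2$.
\end{enumerate}
\end{theo}

Here $D_4$ is the dihedral group of order $8$. The second family in (2) is the one listed in \cite{BCG}.

Behind these results lies a geometric criterion. A {\em fibration} is a morphism with connected fibres onto a smooth curve, taken up to isomorphism of the base. An {\em even fibre} is a multiple fibre of even multiplicity.

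\begin{theo}\label{three}
A minimal surface of general type with $p_g=0$ is an Inoue surface if and only if it has three distinct fibrations with at least $5$, $4$ and $4$ even fibres respectively.
\end{theo}

We do not try to bound the class of the image in a product of curves. Instead we show that five even fibres force a hyperelliptic involution $\sigma$, and that every further fibration with four even fibres contracts a definite part of the fixed curve of $\sigma$. This determines the fixed curve, and we conclude by the following result.

\begin{theo}[{\cite[Theorem 1.1]{CS}}]\label{chenshin}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=7$. Assume that $S$ has an involution whose fixed curve has exactly two irreducible components, one of genus $3$ and self-intersection $0$, the other of genus $2$ and self-intersection $-1$. Then $S$ is an Inoue surface.
\end{theo}

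The use of De Franchis' theorem and of Arakelov's inequality to control double fibres follows Mendes Lopes and Pardini \cite{MP1,MP2,MP3}. They arrive at genus $3$ fibrations with five double fibres starting from a non birational bicanonical map.

Section one describes $\Pi$, and section two collects facts about even fibres. Section three proves Theorem \ref{three}, and section four proves Theorem \ref{dominate}. In section five we determine $\mathfrak M$ and finish the proof of Theorem \ref{main}.

\section{The fundamental group of an Inoue surface}\label{group}

We write
$$\TT(m_1,\dots,m_r)=\langle c_1,\dots,c_r\mid c_i^{m_i},\ c_1\cdots c_r\rangle,$$
and $\TT_r$ when all $m_i$ equal $2$. By braid moves, the standard generators of $\TT_r$ can be chosen so that their images in $\TT_r^{ab}$ come in any prescribed order.

By \cite[\S 3]{BC}, an Inoue surface is a free quotient $\hat X/G$. Here $\hat X$ is a smooth ample divisor in $E_1\times E_2\times D$, the $E_i$ are elliptic curves, $D$ has genus $5$, and $G=\langle g_1,\dots,g_5\rangle\cong(\ZZ/2)^5$ acts diagonally. Let $x_1,\dots,x_5$ be the basis of $\Hom(G,\ZZ/2)$ dual to the generators $g_i$ of \cite{BC}. We shall use the following elements.
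$$
\begin{array}{l|cccc}
 & x_1&x_2&x_3&x_5\\ \hline
e_0=g_1&1&0&0&0\\
e_1=g_2+g_3&0&1&1&0\\
e_2=g_2+g_3+g_4&0&1&1&0\\
e_3=g_3&0&0&1&0\\
e_4=g_4+g_5&0&0&0&1\\
e_5=g_3+g_5&0&0&1&1
\end{array}
$$
They generate $G$, with the single relation $e_1+\dots+e_5=0$. From the formulae for the action one reads off the following.
\begin{itemize}
\item $G$ acts on $E_1$ through the quotient $G_1\cong(\ZZ/2)^3$ with coordinates $(x_1,x_3,x_5)$, and on $E_2$ through the quotient $G_2\cong(\ZZ/2)^3$ with coordinates $(x_1,x_2,x_5)$. The linear part of the action on $E_i$ is $(-1)^{x_i}$.
\item $G$ acts on $D$ through $G_3=H:=G/\langle e_0\rangle$. The nonzero elements of $H$ with fixed points are the images of $e_1,\dots,e_5$.
\end{itemize}
The three quotient curves are rational, with orbifold fundamental groups
$$\Pi_1\cong\TT_4,\qquad \Pi_2\cong\TT_4,\qquad\Pi_3\cong\TT_5 .$$
We have $\Pi_i^{ab}=G_i$, and the commutator subgroups are $\ZZ^2,\ZZ^2,\pi_5$. By Lefschetz' theorem, $\Pi$ is the inverse image of $G\subset G_1\times G_2\times G_3$ in $\Pi_1\times\Pi_2\times\Pi_3$.

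\begin{rem}\label{facts}
(i) A nontrivial torsion element of $\Pi_i$ is an involution. For $i=1,2$ it satisfies $x_i=1$. For $i=3$ it maps to one of $e_1,\dots,e_5$ in $H$.

(ii) For $1\leq i\leq 5$, let $\lambda_i$ be the character of $G$ which is zero on $e_0,e_i$ and nonzero on the other $e_j$. The $G$-module $H_1(\ZZ^4\times\pi_5,\QQ)$ is the sum of the seven distinct nontrivial characters
$$x_1,\ x_2,\ \lambda_1,\dots,\lambda_5,$$
each with multiplicity two. All except $x_1$ are characters of $H$.
\end{rem}

\begin{lemma}\label{pro2}
If $\pi$ $2$-dominates $\Pi$, there is a surjection of pro-$2$ completions $\hat\pi\ra\hat\Pi$. Let $\Pi'\subset\Pi$ be normal of $2$-power index, and let $\pi'$ be the kernel of the induced map $\pi\ra\Pi/\Pi'$. Then there is a surjection of $\Pi/\Pi'$-modules $H_1(\pi',\ZZ_2)\ra H_1(\Pi',\ZZ_2)$, where $\ZZ_2$ denotes the $2$-adic integers. It is bijective if $\hat\pi\ra\hat\Pi$ is.
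\end{lemma}

\begin{proof}
The surjections from $\pi$ onto the finite $2$-quotients of $\Pi$ form an inverse system of finite nonempty sets. Its limit is nonempty, which gives the first claim. The two homology groups are the abelianizations of the closures of $\pi'$ in $\hat\pi$ and of $\Pi'$ in $\hat\Pi$.
\end{proof}

\section{Even fibres and irregular double covers}

Let $h\colon X\ra C$ be a relatively minimal fibration with fibres of genus $g\geq2$. Put
$$\chi_h=\deg h_*\omega_{X/C}=\chi(\hol_X)-(g-1)(g(C)-1).$$
We use two classical results.
\begin{itemize}
\item (Arakelov, see \cite{Be1}.) $K_{X/C}$ is nef. In particular $K_X^2\geq 8(g-1)(g(C)-1)$.
\item (Xiao \cite{Xi}.) If $h$ is not locally trivial, then $\chi_h>0$ and $K_{X/C}^2\geq(4-4/g)\chi_h$. If moreover $q(X)\geq g(C)+2$, then $K^2_{X/C}>4\chi_h$.
\end{itemize}

Let $\varphi\colon S\ra\PP^1$ be a fibration with general fibre $F$ and with multiple fibres of multiplicities $m_1,\dots,m_r$. There is an exact sequence
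$$\pi_1(F)\ra\pi_1(S)\ra\TT(m_1,\dots,m_r)\ra1 .$$
We call the last group the {\em orbifold group} of $\varphi$, and set
$$\delta=-2+\sum_i(1-1/m_i).$$

\begin{lemma}\label{arakelov}
Assume that $S$ is minimal of general type and that $\varphi$ has at least four even fibres.
\begin{enumerate}
\item $K_S-\delta F$ is nef, hence $K_S^2\geq2\delta\,K_SF$. Moreover $K_SF$ is divisible by $4$, and $K_SF\geq 2m_i$ for all $i$.
\item If $K_S^2\leq7$ and there are at least five even fibres, then $g(F)=3$, $r=5$ and all $m_i=2$.
\item If $K_S^2\leq 8$ and there are at least six even fibres, then $K_S^2=8$, $r=6$ and all $m_i=2$. Moreover $S=(C_1\times C_2)/G'$ for a free diagonal action, and $\varphi$ is induced by one of the projections.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Galois cover $C\ra\PP^1$ branched exactly under the multiple fibres, with indices $m_i$. The normalization $X$ of $S\times_{\PP^1}C$ is \'etale over $S$, and $K_{X/C}$ is numerically the pull back of $K_S-\delta F$. So this class is nef. If $m_iA_i$ is a multiple fibre, then $K_SA_i$ is positive, and it is even because $A_i^2=0$. This proves (1).

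In (2) we have $\delta\geq1/2$. Hence $K_SF=4$, all $m_i=2$, and $\delta\leq7/8$, so $r=5$.

In (3) we have $\delta\geq 1$. Hence $K_SF=4$, $\delta=1$, $K_S^2=8$ and $K^2_{X/C}=0$. Thus $X\ra C$ is locally trivial. So $\varphi$ is isotrivial and its singular fibres are multiples of smooth curves. Such a fibration has the stated form (see \cite{Se}).
\end{proof}

\begin{defin}
For $0\neq\e\in H^1(S,\ZZ/2)$ let $S_\e\ra S$ be the associated \'etale double cover. If $q(S)=0$ and $q(S_\e)>0$, we call $\e$ an {\bf irregular class}.
\end{defin}

Assume $p_g(S)=q(S)=0$, and let $\e$ be irregular. De Franchis' theorem \cite[Proposition 2.1]{MP1} says that the Albanese map of $S_\e$ is a fibration onto a curve $B$, and that it covers a fibration $\varphi_\e\colon S\ra\PP^1$ via a double cover $B\ra\PP^1$. We say that $\e$ {\em belongs to} $\varphi_\e$.

Since $S_\e\ra S$ is \'etale, the fibres over the $2q(S_\e)+2$ branch points of $B\ra\PP^1$ are even. Conversely, any set of $2k\geq4$ even fibres of a fibration yields an irregular class by base change. This gives the first part of the following remark.

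\begin{rem}\label{count}
Let $p_g(S)=q(S)=0$.

(i) The number of irregular classes belonging to a fibration with exactly $m$ even fibres is $0$ for $m\leq 3$, $1$ for $m=4$, $5$ for $m=5$, and at least $16$ for $m\geq6$.

(ii) Distinct fibrations give distinct isotropic lines in $H^2(S,\QQ)$. So if $S$ has three fibrations, then $10-K_S^2=b_2(S)\geq3$.
\end{rem}

\begin{lemma}\label{lift}
Let $h\colon X\ra C$ be a fibration without multiple fibres. Let $a\colon X\ra B$ be a morphism to a curve, nonconstant on a general fibre $X_t$. Then $(a,h)$ lifts to a morphism $X\ra P$, where $P$ is a finite \'etale cover of $B\times C$ whose fibre $P_t$ is the connected cover of $B$ defined by $a_*\pi_1(X_t)$.
\end{lemma}

\begin{proof}
The sequence $\pi_1(X_t)\ra\pi_1(X)\ra\pi_1(C)\ra1$ is exact. Hence the image of $\pi_1(X)$ in $\pi_1(B)\times\pi_1(C)$ maps onto $\pi_1(C)$ and meets $\pi_1(B)$ in the finite index subgroup $a_*\pi_1(X_t)$. Let $P$ be the corresponding cover.
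\end{proof}

\section{Genus $3$ fibrations with five double fibres}\label{five}

In this section $S$ is a minimal surface of general type with $K_S^2\leq7$, and $f\colon S\ra\PP^1$ is a fibration with at least five even fibres. By Lemma \ref{arakelov}, the general fibre $F$ has genus $3$, and the multiple fibres are exactly five double fibres. Let $2A$ be one of them. Then $N:=K_S-A$ is nef, and
$$N^2=K_S^2-4,\qquad NA=K_SA=2.$$

Let $C\ra\PP^1$ be the $(\ZZ/2)^4$-cover branched under the double fibres. It has genus $5$. Normalized base change gives an \'etale $(\ZZ/2)^4$-cover $Y\ra S$ and a fibration $h\colon Y\ra C$ without multiple fibres, with
$$K^2_{Y/C}=16N^2\leq48,\qquad\chi_h=16\chi(\hol_S)-8>0 .$$

\begin{prop}\label{hyper}
We have $\chi(\hol_S)=1$ and $K_S^2\in\{6,7\}$. The curve $F$ is hyperelliptic, and $q(Y)\leq6$.
\end{prop}

\begin{proof}
The inequality $K^2_{Y/C}\geq\frac83\chi_h$ gives first $\chi(\hol_S)=1$, so $\chi_h=8$, and then $N^2\geq2$.

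Suppose that $F$ is not hyperelliptic. We use the multiplication map of the relative canonical algebra, as in \cite{Re}. By Noether's theorem
$$\mu\colon \mathrm{Sym}^2h_*\omega_{Y/C}\ra h_*\omega_{Y/C}^{2}$$
is a generically bijective map of bundles of rank $6$. Their degrees are $4\chi_h$ and $K^2_{Y/C}+\chi_h$. So $\det\mu$ has at most $K^2_{Y/C}-3\chi_h\leq24$ zeros.

Let $t$ be one of the $40$ ramification points of $C\ra\PP^1$. Then $Y_t$ is an \'etale double cover of a half fibre of $f$, say of $A$. By base change, $\mu$ induces at $t$ the map
$$\mathrm{Sym}^2H^0(\omega_{Y_t})\ra H^0(\omega^2_{Y_t}).$$
Under the covering involution, $H^0(\omega_{Y_t})$ has an invariant part $H^0(\omega_A)$ of dimension $2$ and an anti-invariant part of dimension $1$. So the invariant part of the source has dimension $4$. The invariant part of the target is $H^0(\omega_A^2)$. It has dimension $3$, because $H^1(\omega_A^2)\subset H^1(\omega_{Y_t}^2)=0$. Thus $\det\mu$ vanishes at $40$ points, a contradiction.

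Let $\sigma$ be the hyperelliptic involution of $Y$ over $C$. As $Y/\sigma$ is birationally ruled over $C$, the invariant holomorphic $1$-forms come from $C$, and any two anti-invariant ones have zero wedge product. Suppose $q(Y)\geq7$. Then the Castelnuovo--De Franchis theorem gives a morphism $Y\ra B$ with $g(B)\geq2$, nonconstant on $F$. By Hurwitz' formula $F\ra B$ is \'etale. So the map $Y\ra P$ of Lemma \ref{lift} is birational, and it is an isomorphism since $Y$ is minimal. Then $K_Y^2=8\chi(\hol_Y)$, contradicting $K_S^2\leq7$.
\end{proof}

{\em For the rest of this section we assume $p_g(S)=0$}, hence $q(S)=0$. We write $\sigma$ also for the hyperelliptic involution of $S$. Its fixed curve $R_\sigma$ is smooth. Let $R$ be the union of the components of $R_\sigma$ which are not contracted by $f$. Then $RF=8$, that is, $RA=4$.

\begin{lemma}\label{fixed}\
\begin{enumerate}
\item $K_SR\leq K_SR_\sigma\leq K_S^2$ and $R^2\geq R_\sigma^2\geq K_S^2-8$. In particular $NR\leq K_S^2-4\leq3$.
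\item Each component $\Theta$ of $R$ has $N\Theta\geq1$. If $N\Theta=1$, then $\Theta^2\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k$ be the number of isolated fixed points. The holomorphic Lefschetz formula for $\hol_S$ reads $1=(k-K_SR_\sigma)/4$. For $2K_S$ it shows that the trace of $\sigma$ on $H^0(2K_S)$ is
$$(k-K_SR_\sigma)/4+K_SR_\sigma=1+K_SR_\sigma.$$
This is at most $h^0(2K_S)=1+K_S^2$. By the topological Lefschetz formula, the trace on $H^2(S,\CC)$ is $2-R_\sigma^2$ (cf.\ \cite[Lemma 4.2]{DMP}). This is at most $10-K_S^2$. Finally, $R_\sigma-R$ is disjoint from $R$ and contained in fibres, so $R_\sigma^2\leq R^2$.

(2) Let $\tilde\Theta\subset Y$ be the inverse image of $\Theta$. Then
\begin{equation}\label{ram}
16(N\Theta+\Theta^2)=(K_{Y/C}+\tilde\Theta)\tilde\Theta
\end{equation}
is the degree of the ramification divisor of $\tilde\Theta\ra C$. So $N\Theta+\Theta^2\geq0$. Since $N^2\geq2$, the index theorem gives $\Theta^2<0$ if $N\Theta=0$, which is therefore impossible. It also gives $\Theta^2\leq0$ if $N\Theta=1$.
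\end{proof}

\subsection{Further irregular classes}
Call an irregular class {\em extra} if it does not belong to $f$. Let $\e$ be extra. By Lemma \ref{arakelov}, $\varphi_\e$ has at most five even fibres, so $q(S_\e)=1$. Let $S_\e\ra E_\e$ be the Albanese map, and let $\alpha_\e$ be a nonzero holomorphic $1$-form on $S_\e$.

\begin{lemma}\label{extra}
The involution $\sigma$ lifts to an involution $\tau$ of $S_\e$ with $\tau^*\alpha_\e=-\alpha_\e$. Let $R_\e$ be the union of the components of $R$ whose inverse image is fixed pointwise by $\tau$. Then:
\begin{enumerate}
\item $R_\e$ is contained in fibres of $\varphi_\e$;
\item $R_\e A\in\{2,3,4\}$;
\item distinct extra classes have distinct curves $R_\e$;
\item if $R_\e A=3$ and $R_{\e'}A=4$, then $\varphi_\e=\varphi_{\e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\e$. Once $\tau$ is constructed, (1) is immediate: $\alpha$ restricts to zero on any curve fixed pointwise by $\tau$.

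{\em Case (a): $\e|_F=0$.} Then $\e$ is a character of the orbifold group of $f$. So $S_\e$ is a quotient of $Y$, obtained by base change from a double cover of $\PP^1$. This double cover is rational, as $\e$ is extra. Hence $\alpha$ is nonzero on the general fibre $F$ of $S_\e$ over it, and we take for $\tau$ the hyperelliptic involution. Here $R_\e=R$. There is at most one such class, since $g(C)=5$ and $q(Y)\leq6$.

{\em Case (b): $\e|_F\neq0$.} Let $W=Y\times_SS_\e$, and let $\iota$ be the covering involution of $W\ra Y$. The fibration $\tilde h\colon W\ra C$ has no multiple fibres, its general fibre $\tilde F$ has genus $5$, and $\chi_{\tilde h}=16$. Hence the $\iota$-anti-invariant part $V^-$ of $\tilde h_*\omega_{W/C}$ has rank $2$ and degree $16-8=8$.

We claim that $\alpha$ spans the space of $\iota$-anti-invariant holomorphic $1$-forms on $W$. Such a form defines a section of $V^-$. If the section vanishes at $t\in C$, the form has no periods on $W_t$, hence none on nearby fibres. The form then comes from $C$, and so is zero. Two independent forms would therefore trivialize $V^-$, whose degree is $8$. This proves the claim.

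The hyperelliptic involution acts trivially on $H^1(F,\ZZ/2)$. So $\sigma^*\e-\e$ vanishes on $F$, hence on $Y$. Thus the involution $\sigma$ of $Y$ has two lifts to $W$. They commute with $\iota$, and they are involutions because $\sigma$ has fixed points. By the claim, one lift $\tau$ sends $\alpha$ to $-\alpha$, and the other, $\tau'=\tau\iota$, fixes $\alpha$. Now $\sigma$ commutes with $\Gal(Y/S)$, and $\Gal(W/S)$ preserves the line $\CC\alpha$. So $\tau$ commutes with $\Gal(W/S)$ and descends to $S_\e$.

Put $w=R_\e F=2R_\e A$. The $(\ZZ/2)^2$-cover $\tilde F\ra F/\sigma=\PP^1$ has inertia group $\langle\tau\rangle$ over $w$ points and $\langle\tau'\rangle$ over $8-w$ points. So the double covers
$$\tilde F/\tau'\ra\PP^1,\qquad \tilde F/\tau\ra\PP^1$$
have $w$ and $8-w$ branch points respectively. The first carries the nonzero form $\alpha$, and the second is connected. Hence $w\in\{4,6\}$, which proves (2).

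The $w$ points determine the cover $\tilde F\ra F$, hence $\e|_F$, hence $W$. By the claim, $W$ determines $\CC\alpha$, and $\e$ is the character of $\Gal(W/S)$ on this line. Together with case (a), this proves (3).

In (4) we have $w=6$, so $W/\tau$ is birationally ruled. The class $\e'$ is in case (a), so $\alpha_{\e'}$ pulls back to a $\tau$-anti-invariant form on $W$. The $2$-form $\alpha\wedge\alpha_{\e'}$ is then $\tau$-invariant, hence zero. So the two fibrations coincide.
\end{proof}

\begin{lemma}\label{two}
If $R_\e A=2$, then $R_\e^2=-NR_\e$ and $K_S^2=7$.
\end{lemma}

\begin{proof}
We are in case (b) with $w=4$. The involution $\tau'$ has $8$ fixed points on $\tilde F$ and preserves $\alpha$. So the map $a\colon W\ra E_\e$ is $\tau'$-invariant, and $\tilde F/\tau'\ra E_\e$ is an \'etale map of curves of genus one. The ramified double cover $\tilde F\ra\tilde F/\tau'$ is surjective on fundamental groups. Lemma \ref{lift} therefore gives a morphism
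$$p\colon W\ra P$$
of degree two, with covering involution $\tau'$, onto an \'etale cover $P$ of $E_\e\times C$.

Let $\tilde R\subset W$ be the inverse image of $R_\e$. It is contracted by $a$, so $Z:=p(\tilde R)$ is a smooth curve, \'etale over $C$. On $\tilde R$ we have $\tau'=\iota$, which acts freely. The map $\tilde R/\tau'\ra Z$ is bijective over a general point of $C$, hence an isomorphism. Thus $\tilde R\ra C$ is \'etale, and (\ref{ram}) gives $R_\e^2=-NR_\e$.

Let $\overline W\ra P$ be the finite double cover in the Stein factorization of $p$, with branch curve $\mathfrak B\in|2M|$. We have $MP_t=4$, $\chi(\hol_P)=0$, and numerically $K_P=8P_t$. Let $W^*$ be the canonical resolution of $\overline W$. Let $2n_i$ or $2n_i+1$, with $n_i\geq1$, be the multiplicities of the branch curves at the points blown up. The standard formulae \cite[V.22]{BHPV} read
\begin{align*}
K^2_{W^*}&=2(K_P+M)^2-2\textstyle\sum(n_i-1)^2,\\
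\chi(\hol_{W^*})&=\tfrac12M(K_P+M)-\tfrac12\textstyle\sum n_i(n_i-1).
\end{align*}
As $W$ is the minimal model of $W^*$, we get
$$32(K_S^2-4)=K_W^2-4\chi(\hol_W)\geq K_{W^*}^2-4\chi(\hol_{W^*})=64+2\textstyle\sum(n_i-1).$$

Suppose $K_S^2=6$. Then $W^*=W$ and all $n_i=1$. So $\overline W$ has only rational double points, and numerically $K_{W/C}=p^*M$. Since $NR_\e>0$, we get $MZ>0$, and there is a point $z\in Z\cap\mathfrak B$. The set $p^{-1}(z)$ is a point or a tree of smooth rational curves.

The involution $\tau$ descends to $P$, and it acts biregularly there because $P$ contains no rational curves. It fixes $Z$ pointwise. Hence $\iota=\tau\tau'$ preserves $p^{-1}(z)$. But an automorphism of such a tree preserves a component or an intersection point, and so has a fixed point. This is absurd, since $\iota$ acts freely.
\end{proof}

\begin{theo}\label{core}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K_S^2\leq7$. Assume that $S$ has a fibration with at least five even fibres, and at least seven irregular classes. Then $S$ is an Inoue surface.
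\end{theo}

\begin{proof}
Exactly five irregular classes belong to $f$, so there are at least two extra classes. By Lemma \ref{fixed}, $R$ has at most three components.

{\bf Step 1.} {\em Some extra class has $R_\e A=2$.}

Suppose not. Then each $R_\e$ is either $R$, or $R$ minus one component. By Lemma \ref{extra}(3) there are at most four extra classes. By Remark \ref{count}(i) they belong to pairwise distinct fibrations.

Take two of them, $\e_1$ and $\e_2$. By Lemma \ref{extra}(3) and (4), we have $R_{\e_i}=R-\Theta_i$ for distinct components $\Theta_1,\Theta_2$ with $\Theta_iA=1$. Since $RA=4$, there is a third component $\Theta_0$. Lemma \ref{fixed} now gives
$$K_S^2=7,\qquad N\Theta_j=1,\qquad\Theta_j^2\leq0,\qquad\Theta_0^2+\Theta_1^2+\Theta_2^2\geq-1.$$
The curve $\Theta_0$ is contracted by two distinct fibrations, so $\Theta_0^2<0$. Therefore $\Theta_1^2=\Theta_2^2=0$. By Zariski's lemma, $\Theta_1$ supports a whole fibre of $\varphi_{\e_2}$, and $\Theta_2$ a whole fibre of $\varphi_{\e_1}$. This contradicts $\Theta_1\Theta_2=0$.

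{\bf Step 2.} {\em If $R_\e A=2$, then $R_\e$ is irreducible, $R_\e^2=-1$ and $K_SR_\e=3$. Moreover $R_\sigma=R$, and $R':=R-R_\e$ satisfies $R'^2=0$ and $K_SR'=4$.}

By Lemma \ref{two}, $K_S^2=7$ and $N^2=3$. Put $s=NR_\e=-R_\e^2$ and $t=NR'$. Lemma \ref{fixed} and the index theorem give
$$s,t\geq1,\qquad s+t\leq3,\qquad 0\leq s-1\leq R'^2\leq t^2/3 .$$
Hence $R'^2\equiv K_SR'=t+2 \pmod 2$ excludes $t=1$. So $t=2$, $s=1$ and $R'^2=0$. The curve $R_\e$ is irreducible because $NR_\e=1$.

We now have $K_SR=7$ and $R^2=-1$. By Lemma \ref{fixed}(1), a component of $R_\sigma-R$ would have canonical degree zero, hence be a $(-2)$-curve. This would contradict $R_\sigma^2\geq-1$.

{\bf Step 3.} {\em $R'$ is irreducible.}

Otherwise $R'=U+U'$, with
$$NU=NU'=AU=AU'=1,\qquad U^2=U'^2=0.$$
Let $\e'\neq\e$ be another extra class. If $R_{\e'}A=2$, then by Step 2 the curve $R_{\e'}$ is a component of $R$ of self-intersection $-1$. It then equals $R_\e$, against Lemma \ref{extra}(3). So $R_{\e'}A\geq3$, and we may assume that $R_{\e'}$ contains $R_\e+U$.

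By Zariski's lemma some multiple $mU$ is a fibre of $\varphi_{\e'}$. Since $UU'=U'^2=0$, a multiple of $U'$ is a fibre too, and intersecting with $A$ shows that it is $mU'$. A fibre $F'$ of $\varphi_{\e'}$ has $K_SF'=2m$, so $m$ is even by Lemma \ref{arakelov}(1). There are at least two more even fibres, hence $\delta\geq1-2/m$ for this fibration. The same lemma gives $7\geq4m-8$. Thus $m=2$ and $K_SF'=4$.

The involution $\sigma$ preserves the fibre $2U$, so it acts on the base of $\varphi_{\e'}$. It fixes the three distinct points under $U$, $U'$ and $R_\e$, so this action is trivial. The lift of $\sigma$ to $S_{\e'}$ given by Lemma \ref{extra} acts nontrivially on $E_{\e'}$. It must therefore induce the covering involution of $E_{\e'}\ra\PP^1$. Hence $R_{\e'}$ lies over the four branch points, that is, in even fibres. In particular $R_\e$ lies in an even fibre, and
$$4=K_SF'\geq2K_SR_\e=6,$$
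a contradiction.

{\bf Step 4.} By adjunction, $R'$ has genus $3$ and $R_\e$ has genus $2$. Their self-intersections are $0$ and $-1$, and $R_\sigma=R'+R_\e$. So Theorem \ref{chenshin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Three such fibrations force $K_S^2\leq7$ and give at least seven irregular classes, by Remark \ref{count}. So Theorem \ref{core} applies. Conversely, on an Inoue surface the maps to $D/H$, $E_1/G_1$ and $E_2/G_2$ are three fibrations as required.
\end{proof}

\section{Surfaces whose fundamental group dominates $\Pi$}

Let $S$ be a compact K\"ahler surface such that $\pi_1(S)$ $2$-dominates $\Pi$. Fix a surjection of pro-$2$ completions, and let $Y\ra S$ be the induced \'etale $H$-cover.

We use the following structure theorem (\cite{Be2}, see also \cite{Ar}). For a compact K\"ahler manifold $Y$, consider the algebraic set
$$\{\theta\in\Hom(\pi_1(Y),\CC^*)\mid H^1(Y,\CC_\theta)\neq0\}.$$
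Each of its positive dimensional irreducible components through $1$ has the form $h^*\Hom(\pi_1(C),\CC^*)$, for a fibration $h\colon Y\ra C$ onto a curve of genus at least $2$.

\begin{lemma}\label{pencil}
There is an $H$-equivariant fibration $h\colon Y\ra C$, with $g(C)\geq5$ and with $H$ acting faithfully on $C$. Every character of $\pi_1(Y)$ induced by a character of $\pi_5$ of $2$-power order comes from $\pi_1(C)$.

The induced fibration $f\colon S\ra C/H$ has even fibres over the $m$ branch points of $C\ra C/H$, and
$$g(C)-1=4\,(4g(C/H)-4+m).$$
If $g(C)=5$, then $C/H\cong\PP^1$ and $m=5$.
\end{lemma}

\begin{proof}
Let $\mathcal X\cong(\QQ_2/\ZZ_2)^{10}$ be the group of characters of $\pi_5$ of $2$-power order. The group $H$ acts faithfully on it. By Lemma \ref{pro2}, $\mathcal X$ embeds equivariantly in $\Hom(\pi_1(Y),\CC^*)$.

Each $\theta\in\mathcal X$ has $H^1(\pi_5,\CC_\theta)\neq0$. Apply Lemma \ref{pro2} to the kernel of
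$$\ker(\Pi\ra H)\ra H_1(\pi_5,\ZZ/2^k),\qquad k\gg0,$$
and compare eigenspaces. This gives $H^1(Y,\CC_\theta)\neq0$.

The Zariski closure of the divisible group $\mathcal X$ is a connected algebraic group. So $\mathcal X\subset h^*\Hom(\pi_1(C),\CC^*)$ for some fibration $h$, and then $2g(C)\geq10$. The tori attached to two distinct fibrations have finite intersection, because no nonzero holomorphic $1$-form comes from both. Hence $h$ is unique, and so it is $H$-equivariant. The action on $C$ is faithful because the action on $\mathcal X$ is.

Stabilizers of points of $C$ are cyclic, hence of order at most $2$. So the displayed formula is Hurwitz' formula. The fibres over the branch points are even because $Y\ra S$ is \'etale. Finally, an abelian cover cannot have exactly one branch point, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominate}(1)]
Assume $K_S^2\leq7$. We must show that $S$ is an Inoue surface. The fibrations $f$ and $h$ have the same general fibre $F$, and Arakelov's inequality gives
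$$112\geq K_Y^2\geq8(g(C)-1)(g(F)-1).$$
If $m=0$, then $g(C)-1\geq16$, which is impossible. So $f$ has an even fibre, and $g(F)$ is odd, hence at least $3$. Then $g(C)-1\leq7$, so $g(C)=5$, $m=5$ and $C/H\cong\PP^1$. We are in the situation of section \ref{five}, with the same surface $Y$.

By Remark \ref{facts}(ii) and Lemma \ref{pro2}, six nontrivial characters of $H$ occur in $H_1(Y,\QQ)$, each with multiplicity at least two. So $q(Y)\geq6+q(S)$. Proposition \ref{hyper} gives $q(S)=0$ and $\chi(\hol_S)=1$, hence $p_g(S)=0$. In the same way, $x_1,x_2,\lambda_1,\dots,\lambda_5$ give seven irregular classes. We conclude by Theorem \ref{core}.
\end{proof}

\begin{cor}
There is a finite $2$-group $Q$ with the following property. A minimal surface of general type with $K^2\leq7$ is an Inoue surface if and only if it has a connected \'etale Galois cover with group $Q$.
\end{cor}

\begin{proof}
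These surfaces form a bounded family, so only finitely many fundamental groups occur. For each of them which does not $2$-dominate $\Pi$, choose a finite $2$-group $\Pi/\Pi'$ which is not a quotient of it. Let $Q$ be the quotient of $\Pi$ by the intersection of these subgroups $\Pi'$, and apply Theorem \ref{dominate}(1).
\end{proof}

This argument does not give $Q$ explicitly.

\begin{prop}\label{iso}
Let $S$ be a minimal compact complex surface such that $\pi_1(S)$ and $\Pi$ have isomorphic pro-$2$ completions. Then $S$ is of general type, $q(S)=0$, and $S$ has exactly seven irregular classes. Moreover
$$K_S^2\geq4\chi(\hol_S)+3.$$
\end{prop}

\begin{proof}
Since $\Pi^{ab}\cong\ZZ/4\oplus(\ZZ/2)^4$, we have $b_1(S)=0$, so $S$ is K\"ahler. We also have $H^1(S,\ZZ/2)=\Hom(G,\ZZ/2)$. Let $W\ra S$ be the $G$-cover. By Remark \ref{facts}(ii) and Lemma \ref{pro2}, there are exactly seven irregular classes, $q(Y)=6$ and $q(W)=7$.

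In Lemma \ref{pencil} we therefore have $g(C)=5$ and $m=5$. A double cover of $C$ has genus at least $9$, so $\tilde h\colon W\ra C$ has connected fibres. Their genus $\gamma$ is at least $q(W)-g(C)=2$. Hence $W$ and $S$ are of general type. As $f$ has even fibres, $g(F)\geq3$ and $\gamma=2g(F)-1\geq5$.

If $\tilde h$ is locally trivial, then $K_S^2=8\chi(\hol_S)$ and we are done. Otherwise Xiao's strict inequality gives
$$32\,(K_S^2-4\chi(\hol_S))=K^2_{W/C}-4\chi_{\tilde h}+16(\gamma-1)>64 .\qedhere$$
\end{proof}

\subsection{The case $K^2=8$}
Let $S=(C_1\times C_2)/G'$ be of general type with $p_g=0$, where the action is diagonal, free, and faithful on each factor. The group $\pi_1(S)$ is the fibre product over $G'$ of the orbifold groups of the two projections.

We need the following part of the classification in \cite{BCG}. Suppose that one projection has six double fibres. Then $G'$ and the multiplicities of the other projection are given by one of the columns below.
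$$
\begin{array}{c|c|c|c}
(\ZZ/2)^3&D_4\times\ZZ/2&\mathfrak S_4&\mathfrak S_4\times\ZZ/2\\ \hline
(2,2,2,2,2)&(2,2,2,4)&(3,4,4)&(2,4,6)
\end{array}
$$
Moreover, the surfaces with group $D_4\times\ZZ/2$ form a single connected family.

\begin{proof}[Proof of Theorem \ref{dominate}(2)]
Let $p_g(S)=0$, and let $\pi_1(S)\ra\Pi$ be surjective. By part (1) we may assume $K_S^2\geq8$, so that $S$ has at most two fibrations.

{\bf Step 1.} {\em Each map $\pi_1(S)\ra\Pi_i$ factors through the orbifold group of a fibration $\varphi_i$.}

For $i=1,2$ take the fibration to which the irregular class $x_i$ belongs. Its general fibre lifts to an Albanese fibre of $S_{x_i}$. So its fundamental group is killed by the map $\pi_1(S_{x_i})\ra\ker(x_i|_{\Pi_i})\cong\ZZ^2$.

For $i=3$ take the fibration $f$ of Lemma \ref{pencil}. The image of $\pi_1(F)$ is a finitely generated normal subgroup of $\pi_5$. All characters of $2$-power order vanish on it, so it has infinite index. Such a subgroup of a surface group is trivial.

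In particular $b_2(S)\geq 2$, so $K_S^2=8$.

{\bf Step 2.} {\em $S$ is isogenous to a product with group $D_4\times\ZZ/2$.}

We have $\varphi_i=\varphi_j$ for some $i<j$. Let $\Pi_{ij}$ and $G_{ij}$ be the images of $\Pi$ in $\Pi_i\times\Pi_j$ and in $G_i\times G_j$. Then $G_{13}\cong G_{23}\cong G$, while $G_{12}\cong(\ZZ/2)^4$ has coordinates $x_1,x_2,x_3,x_5$.

The orbifold group of $\varphi_i$ maps onto $\Pi_{ij}$. By Remark \ref{facts}(i), $\Pi_{ij}$ is then generated by $k$ involutions with product $1$, where $k$ is at most the number of even fibres. By Lemma \ref{arakelov}(3) we have $k\leq6$, and if $k=6$ the table above applies. The images $h_1,\dots,h_k$ of these involutions generate $G_{ij}$ and have sum zero. We use Remark \ref{facts}(i) in each of the three cases.

{\em Case $\varphi_2=\varphi_3$.} An involution of $\Pi_{23}$ with $x_5=1$ would map to $e_4$ or $e_5$ in $H$, and so have $x_2=0$. Its component in $\Pi_2$ would be trivial, contradicting $x_5=1$. Hence the $h_l$ do not generate, and this case does not occur.

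{\em Case $\varphi_1=\varphi_2\neq\varphi_3$.} A torsion element of $\Pi_{12}$ with $x_2=0$ has trivial second component. It then has $x_1=0$, and is trivial. So $x_2(h_l)=1$ for all $l$. Thus $k$ is even and at least $5$, that is, $k=6$.

As $\varphi_3$ has at least five even fibres, $G'=(\ZZ/2)^3$. The five generators of the orbifold group of $\varphi_3$ generate $H$ and have sum zero there. So they map to $e_1,\dots,e_5$, in some order.

The surjection $(x_2,x_3,x_5)\colon\pi_1(S)\ra(\ZZ/2)^3$ factors through both orbifold groups, so it identifies $G'$ with $(\ZZ/2)^3$. Since $G'$ acts freely, the images of the $h_l$ differ from $(1,1,0)$, the image of $e_1$. So they lie among
$$(1,0,0),\qquad(1,0,1),\qquad(1,1,1).$$
These vectors are a basis, so each occurs exactly twice. The four $h_l$ over the last two vectors have $x_5=1$, hence $x_1=1$. Since $\sum h_l=0$, the remaining two have the same value of $x_1$. So the $h_l$ take only three values and cannot generate $G_{12}$. This case does not occur either.

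{\em Case $\varphi_1=\varphi_3\neq\varphi_2$.} Here $k=6$, because $G$ has rank $5$. As $\varphi_2$ has at least four even fibres, $G'$ is $(\ZZ/2)^3$ or $D_4\times\ZZ/2$.

The surjection $\pi_1(S)\ra G_2$ factors through both orbifold groups, hence through $G'$. Suppose $G'=(\ZZ/2)^3$. Then $G'\cong G_2$, and the five generators of the orbifold group of $\varphi_2$ map to nontrivial torsion elements of $\Pi_2$. They all have $x_2=1$, so their product cannot be $1$. Therefore $G'=D_4\times\ZZ/2$.

{\bf Step 3.} {\em The converse.}

Since the family is connected, it suffices to treat one surface in it. Write $G'=\langle r,s\rangle\times\langle z\rangle$, with $r^4=s^2=(sr)^2=z^2=1$. The systems of generators
$$(z,\ s,\ sr,\ zr^{-1}),\qquad(zr^2,\ zr^2,\ zs,\ zsr,\ zsr,\ zs)$$
both have product $1$. No nontrivial power of an element of the first is conjugate to an element of the second. So they define a free action on a product of curves of genera $3$ and $9$. The quotient $S$ has $p_g=0$ and
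$$\pi_1(S)=\TT(2,2,2,4)\times_{G'}\TT_6 .$$
On the other hand, $\Pi=\Pi_2\times_{G_2}\Pi_{13}$.

Choose standard generators $c_1,\dots,c_5$ of $\Pi_3$ over $e_1,\dots,e_5$. Choose standard generators $b_1,\dots,b_4$ of $\Pi_1$ over
$$(1,1,0),\quad(1,0,1),\quad(1,1,1),\quad(1,0,0)\in G_1.$$
Define $\beta\colon\TT_6\ra\Pi_{13}$ by sending the generators to
$$(b_1,c_1),\ (b_1,c_2),\ (b_1,c_3),\ (b_2,c_4),\ (b_3,c_5),\ (b_4,1).$$
These are involutions with product $1$, lying over $e_0+e_1,\dots,e_0+e_5,e_0$. The image of $\beta$ projects onto both $\Pi_1$ and $\Pi_3$, so it contains the normal closure of $(b_4,1)$ in $\Pi_1\times1$. This normal closure has index $4$ in $\Pi_1\times 1$, and so it is the whole kernel of $\Pi_{13}\ra\Pi_3$. Hence $\beta$ is surjective.

Define $\kappa\colon G'\ra G_2$ by
$$z\mapsto(1,1,0),\qquad s\mapsto(0,1,0),\qquad r\mapsto(0,0,1).$$
Its kernel is $\langle r^2\rangle$. It sends the second system to the images of $e_0+e_1,\dots,e_0+e_5,e_0$, so $\beta$ lifts $\kappa$. It sends the first system to the four elements of $G_2$ with $x_2=1$. So $\kappa$ also lifts to a surjection $\beta'\colon\TT(2,2,2,4)\ra\Pi_2$ taking generators to standard generators.

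We obtain a homomorphism $(\beta',\beta)\colon\pi_1(S)\ra\Pi$. Any element of $\Pi$ lifts to a pair in $\TT(2,2,2,4)\times\TT_6$ whose two images in $G'$ agree modulo $r^2$. The square of the last generator of $\TT(2,2,2,4)$ lies in $\ker\beta'$ and maps to $r^2$. Multiplying by it if necessary, we get a lift in $\pi_1(S)$. So the homomorphism is surjective.
\end{proof}

\section{The moduli space of Inoue surfaces}

We write the four nodal cubic $\Sigma\subset\PP^3$ as the closure of the affine surface
$$\Phi(t_1,t_2,t_3):=t_1^2+t_2^2+t_3^2-2t_1t_2t_3-1=0 .$$
Its nodes are the points with $t_i=\pm1$ and $t_1t_2t_3=1$. The group $\Aut(\Sigma)\cong\mathfrak S_4$ is generated by the permutations of the coordinates and the changes of two signs.

At infinity there are three lines $\Delta_i=\{t_0=t_i=0\}$. The planes through $\Delta_i$ cut out the pencil of conics $f_i(c)=\{t_i=c\}$. Its singular members are the double lines $f_i(\pm1)$ and $f_i(\infty)=\Delta_j+\Delta_k$.

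By \cite[Example 4.1]{MP1} and \cite[\S5]{BC}, the Inoue surfaces are the minimal models of the bidouble covers of the minimal resolution of $\Sigma$ with branch divisors
\begin{align*}
D_1&=\Delta_1+f_2(b)+S_1+S_2,\\
D_2&=\Delta_2+f_3(c),\\
D_3&=\Delta_3+f_1(a)+f_1(a')+S_3+S_4 .
\end{align*}
Here the conics are smooth and $D_1+D_2+D_3$ has normal crossings. The $S_i$ are the $(-2)$-curves. The curves $S_1,S_2$ lie in one member of the second pencil, which we may take to be $t_2=1$. The minimal model is a finite $(\ZZ/2)^2$-cover of $\Sigma$.

Smooth conics of different pencils meet transversally in two affine points. A smooth conic of the $i$-th pencil meets $\Delta_i$ transversally and misses the other two lines. So the admissible parameters $(a,a',b,c)$ form the affine open set $\mathcal U\subset\CC^4$ defined by
$$a\neq a',\qquad a,a',b,c\neq\pm1,\qquad\Phi(a,b,c)\,\Phi(a',b,c)\neq0 .$$
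Let $V\cong(\ZZ/2)^2$ act on $\mathcal U$ by
$$(a,a',b,c)\mapsto(a',a,b,c),\qquad(a,a',b,c)\mapsto(-a,-a',b,-c).$$

\begin{theo}\label{moduli}
The classifying map induces an isomorphism $\mathcal U/V\cong\mathfrak M$.
\end{theo}

\begin{proof}
A bidouble cover of a smooth rational surface is determined by its branch divisors. The first generator of $V$ does not change them. The second is induced by the automorphism
$$\nu(t_1,t_2,t_3)=(-t_1,t_2,-t_3).$$
So we get a surjective morphism $\mathcal U/V\ra\mathfrak M$. Since $\mathfrak M$ is normal \cite[Theorem 0.1]{BC}, by Zariski's main theorem it suffices to prove injectivity.

Let $S$ be an Inoue surface. A general conic of each pencil meets two of the divisors $D_j$, so its inverse image is connected. Hence $t_1,t_2,t_3$ define three fibrations on $S$. They have even fibres over $\pm1$, over $\infty$, and at the branch conics. This gives $5$, $4$ and $4$ even fibres, which account for all seven irregular classes of $S$ (Proposition \ref{iso}). So no other fibration has four even fibres.

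It follows that the subfield $\CC(\Sigma)=\CC(t_1,t_2,t_3)$ of $\CC(S)$ is intrinsic. So are its Galois group and the quotient map $S\ra\Sigma$.

An isomorphism between two Inoue surfaces thus induces an automorphism of $\Sigma$. This automorphism respects the partition of the branch curves and nodes according to their inertia groups. The three parts consist of two curves and two nodes, of two curves, and of three curves and two nodes. So they cannot be permuted. Hence the automorphism preserves each $\Delta_i$ and the pair of nodes with $t_2=1$. It is therefore the identity or $\nu$, and the two sets of parameters lie in one $V$-orbit.
\end{proof}

\begin{rem}
Chen \cite{Ch2} showed that an Inoue surface has automorphism group $(\ZZ/2)^2$ or $\ZZ/2\times\ZZ/4$, and that the latter occurs in dimension two. The involution $\nu$ already appears in his work.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
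(1) By Proposition \ref{iso}, $S$ is of general type and $q(S)=0$. If $K_S^2\leq10$, the same proposition gives $\chi(\hol_S)=1$. So $p_g(S)=0$ under either hypothesis.

There are exactly seven irregular classes. By Remark \ref{count}(i) they belong to at least three fibrations, and so $K_S^2\leq7$ by Remark \ref{count}(ii). Theorem \ref{dominate}(1) shows that $S$ is an Inoue surface.

(2) The ring of $V$-invariant polynomials on $\CC^4$ is generated by
$$b,\qquad(a-a')^2,\qquad u=(a+a')^2,\qquad v=c^2,\qquad w=(a+a')c,$$
with the single relation $uv=w^2$. By Theorem \ref{moduli}, $\mathfrak M$ is an affine open subset of $\CC^2\times\{uv=w^2\}$. Its singular locus is the image of $\mathcal U\cap\{a+a'=c=0\}$, which is a nonempty irreducible surface.
\end{proof}

\begin{rem}\label{compare}
(i) Theorem \ref{main}(1) contains the characterization of \cite{BC}. Both homotopy equivalence and (SAME HOMOLOGY) give $\pi_1(S)\cong\Pi$ and Euler number $e(S)=5$. By Noether's formula and the Bogomolov--Miyaoka--Yau inequality, the minimal model has $12\chi\leq4e\leq20$. So it has $p_g=0$ and is an Inoue surface. Its Euler number is then $5$, so it equals $S$.

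(ii) The hypothesis $\pi_1(S)\cong\Pi$ alone does not suffice. The group $G$ acts freely on the ample divisor $\hat X$, so only finitely many points of $E_1\times E_2\times D$ have nontrivial stabilizer. General hypersurface sections of $(E_1\times E_2\times D)/G$ avoid their images. These sections are minimal surfaces with fundamental group $\Pi$ and arbitrarily large $K^2$.
\end{rem}

\end{document}
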